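\documentclass[12pt]{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Every model-X test can be distilled}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The model-X (MX) framework allows any statistic to be used for testing whether a predictor $X$ and a response $Y$ are independent given covariates $Z$. Which statistic to use is understood when the regression of $Y$ on $Z$ can be estimated consistently, but not in general. We prove that against local additive effects of a scalar $X$, nothing more is needed than the distilled conditional randomization test (dCRT), which correlates $X$ with one vector of residuals computed from $(Y,Z)$. From any valid test we construct a valid dCRT that has at least the same power, up to $O(n^{-1/10})$, simultaneously for every regression function, covariate distribution and covariate dimension. The residuals are extracted by polynomially many black-box calls to the given test, so testing and estimating the score of $Y\mid Z$ reduce to each other efficiently. As a consequence, in the Gaussian partially linear model, the maximin power over an essentially arbitrary class of regression functions is an explicit function of the minimax denoising risk of that class. Finally, against general smooth local alternatives, every test is matched to within $O(r^{-1/2})$ by a test based on $r$ residual vectors, and in logistic regression no fixed $r$ suffices.
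\end{abstract}

\section{Introduction}

\subsection{Model-X tests and distillation}

We observe $n$ independent copies $(X,Y,Z)=\{(X_i,Y_i,Z_i)\}_{i\le n}$ of a scalar predictor $\bm X$, a response $\bm Y$ and covariates $\bm Z$ of any dimension. We wish to test
\[
H_0:\ \bm X\perp\!\!\!\perp \bm Y\mid \bm Z .
\]
With continuous covariates, no test of $H_0$ is both valid and useful without further assumptions \cite{SP}. The MX assumption of Cand\`es et al.\ \cite{CFJL} is that the conditional law $f^*$ of $\bm X$ given $\bm Z$ is known, as it is in a randomized experiment. Any statistic can then be calibrated by redrawing $X$ from $f^*$ with $(Y,Z)$ held fixed. This is the conditional randomization test (CRT).

The statistic may be very elaborate. It may refit a model to all of $(X,Y,Z)$ on every resample, or search over many models. At the other extreme is the simplest form of the distilled CRT (dCRT) of Liu et al.\ \cite{LKJR}. With $\mu(z)\equiv\E[\bm X\mid\bm Z=z]$, it uses
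\begin{equation}\label{eq:T}
T\equiv\frac1{\sqrt n}\sum_{i=1}^n\widehat s_i\,(X_i-\mu(Z_i)),
\end{equation}
where $\widehat s\in\R^n$ is computed once, from $(Y,Z)$ alone. Typically $\widehat s$ holds the residuals of a regression of $Y$ on $Z$. The dCRT was introduced to save computation, and it lost little power in the simulations of \cite{LKJR}.

\subsection{Open questions about power}

Katsevich and Ramdas \cite{KR} raised two questions about this framework.
\begin{enumerate}
\item[Q1.] Which statistics are optimal?
\item[Q2.] How does power depend on how well the response is learned?
\end{enumerate}
For Q1, they showed that the likelihood gives the best conditionally valid test against a point alternative. That test requires the true law of $\bm Y\mid\bm X,\bm Z$. For Q2, they considered partially linear alternatives with noise variance $\sigma^2$ and a regression fitted on separate data with prediction error $\mathcal E^2$. The dCRT then behaves like a normal test with noise variance $\sigma^2+\mathcal E^2$.

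Later work computed the power of particular statistics in high-dimensional linear models \cite{WJ,CMW}. Niu et al.\ \cite{Niu} proved that the dCRT is efficient against partially linear alternatives when the regression is estimated consistently.

MX methods are most needed when the regression cannot be estimated consistently. In that regime these results do not say whether some other statistic beats every dCRT, whether a test can be powerful without learning, or what the best possible power is.

\subsection{Our contributions}

\paragraph{A1: The dCRT is asymptotically complete.}
Given any valid test $\phi$, we construct one valid dCRT $\psi$ such that
\[
\text{power of }\psi\ \ge\ \text{power of }\phi-Cn^{-1/10}
\]
against all local additive alternatives at once (Theorem~\ref{thm:complete}). The regression function is an arbitrary measurable function, and the noise may be non-Gaussian and heteroskedastic. No regularity, stability or symmetry is required of $\phi$.

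\paragraph{A2: Testing is equivalent to learning the score.}
An estimate of the score of $\bm Y\mid\bm Z$ at the sample points gives a test whose power is at least an explicit function of its squared error. Conversely, every test yields an estimate that is accurate enough to account for its power (Theorem~\ref{thm:learning}). With Gaussian noise, this identifies the maximin power among all valid tests over a class of regression functions (Theorem~\ref{thm:maximin}). When $\operatorname{Var}[\bm X\mid\bm Z]=1$, it is the power of a normal test with noise variance
\[
\sigma^4/(\sigma^2-R_n),
\]
where $R_n$ is the minimax in-sample risk of the class. This can be smaller than the best $\sigma^2+\mathcal E^2$ by an arbitrarily large factor.

\paragraph{Beyond additive effects, several residual vectors are needed and are enough.}
For general smooth local alternatives, any test can be replaced by a function of $r$ statistics of the form \eqref{eq:T}, at a cost of $O(r^{-1/2})$ in power (Theorem~\ref{thm:general}). In logistic regression no fixed $r$ is complete (Proposition~\ref{prop:logistic}).

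\paragraph{Notation.}
Population variables are in boldface. All spaces are standard Borel. We write $|x|$ for the Euclidean norm, $\|x\|_M\equiv(x^TMx)^{1/2}$, and $x_+\equiv\max(x,0)$. The normal distribution function is $\Phi$, with quantiles $z_a$, and
\[
\pow_a(x)\equiv\PP\big[|N(x,1)|>z_{1-a/2}\big].
\]
We fix $\alpha\in(0,1)$ and $K,H\ge1$. The letter $C$ denotes constants that depend only on these three numbers. All distributions may change with $n$. Proofs are in the appendix.

\section{The dCRT is asymptotically complete}\label{sec:complete}

\subsection{Tests and local alternatives}

Let $\Sigma(z)\equiv\operatorname{Var}[\bm X\mid\bm Z=z]$ and $\bm\zeta\equiv(\bm X-\mu(\bm Z))/\sqrt{\Sigma(\bm Z)}$. Throughout, we assume
\begin{equation}\label{eq:X}
0<\Sigma(z)\le K,\qquad \E[e^{t\bm\zeta}\mid\bm Z=z]\le e^{Kt^2/2}\qquad\text{for all }t,z .
\end{equation}
This covers Gaussian predictors with bounded variance, and bounded predictors with variance bounded away from zero. Put $\Sigma_i\equiv\Sigma(Z_i)$ and $D\equiv\operatorname{diag}(\sqrt{\Sigma_i})$.

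Given $Z$, let $Q_0\equiv\bigotimes_if^*(\cdot\mid Z_i)$ be the resampling law of $X$. For $v\in\R^n$, let $Q_v$ be the law with density proportional to $e^{\ip v\zeta}$ with respect to $Q_0$. We write $Q_v[\cdot]$ for the expectation over $X\sim Q_v$, with the other data held fixed.

A \emph{test} is a measurable function $\phi(X,Y,Z)\in[0,1]$. Its \emph{conditional level} is $a_\phi(Y,Z)\equiv Q_0[\phi]$. The test is \emph{valid} if $\E\,a_\phi\le\alpha$ for every law of $(\bm Y,\bm Z)$. It is \emph{conditionally valid} if $a_\phi\le\alpha$ everywhere, as is the case for every level-$\alpha$ CRT.

A \emph{learner} is a possibly randomized map $(Y,Z)\mapsto\widehat s\in\R^n$. Let $\widetilde T$ be the statistic \eqref{eq:T} on a resample from $Q_0$. With $U$ an independent uniform variable, the $p$-value
\[
\mathsf p\equiv Q_0[\widetilde T>T]+U\,Q_0[\widetilde T=T]
\]
is exactly uniform under $Q_0$. A \emph{dCRT} rejects when $\mathsf p\le a_+$ or $\mathsf p>1-a_-$. The tail probabilities $a_\pm$ may depend on $(Y,Z)$ and on the learner's randomness. We call the dCRT \emph{ordinary} if $a_+=a_-=\alpha/2$. As in \cite{KR}, resampling distributions are treated as exactly computable.

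A \emph{smooth model} consists of a law for $\bm Z$ and positive conditional densities $p_t(y\mid z)$, $t\in\R$, with respect to some dominating measure, such that
\begin{equation}\label{eq:smooth}
|\partial_t^2\log p_t(y\mid z)|\le K\qquad\text{for all }t,y,z.
\end{equation}
Under the local alternative $\mathcal L_h$, we have $\bm X\mid\bm Z\sim f^*$ and
\[
\bm Y\mid\bm X,\bm Z\sim p_t(\cdot\mid\bm Z)\quad\text{at}\quad t=h(\bm X-\mu(\bm Z))/\sqrt n .
\]
Expectations under $\mathcal L_h$ are written $\E_h$, and $P$ is the law of $(\bm Y,\bm Z)$ under the null $\mathcal L_0$. The \emph{score} is $s(y,z)\equiv\partial_t\log p_t(y\mid z)|_{t=0}$. We put
\[
s_i\equiv s(Y_i,Z_i),\qquad w\equiv Ds/\sqrt n\in\R^n .
\]

A smooth model is \emph{additive} if $\bm Y$ is real and $p_t(y\mid z)=p(y-t\mid z)$ for a Lebesgue density $p$. The main example is
\begin{equation}\label{eq:plm}
\bm Y=\frac h{\sqrt n}(\bm X-\mu(\bm Z))+g(\bm Z)+\bm\epsilon,\qquad\bm\epsilon\sim N(0,\sigma^2),\quad\sigma^2\ge1/K,
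\end{equation}
with $\bm\epsilon$ independent of $(\bm X,\bm Z)$. Here $s_i=(Y_i-g(Z_i))/\sigma^2$, and \emph{every} measurable $g$ is allowed. In particular, centering $\bm X$ loses no generality. Logistic or Student errors, with a covariate-dependent scale bounded below, are also additive models. The models serve only to measure power. Validity never relies on them.

\subsection{Distilling an arbitrary test}\label{sec:algorithm}

Given $(Y,Z)$, the law of $X$ under $\mathcal L_h$ is close to $Q_{hw}$. The best statistic would therefore be $\ip w\zeta$, but $w$ is unknown. Our construction has two parts. It first finds a subspace of small dimension outside which $\phi$ cannot respond to $w$. It then estimates the component of $w$ in that subspace.

\paragraph{The directions a test can see.}
Fix $(Y,Z)$. Draw independent fair bits $B_1,\dots,B_n$ and a resample $X'\sim Q_0$. Obtain $X''$ from $X'$ by redrawing the coordinates with $B_i=0$. Let $\zeta',\zeta''$ be the standardized versions of $X',X''$, and define
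\begin{equation}\label{eq:M}
\begin{gathered}
c'_i\equiv(1-B_i)\,\zeta'_i\,\phi(X',Y,Z),\qquad c''_i\equiv(1-B_i)\,\zeta''_i\,\phi(X'',Y,Z),\\
M\equiv\E[c'(c'')^T\mid Y,Z].
\end{gathered}
\end{equation}
Lemma~\ref{lem:M} shows that $M$ is positive semidefinite with trace at most $1/4$, and that $v\mapsto Q_v[\phi]$ is approximately Lipschitz for $\|\cdot\|_M$. So only the leading eigenvectors of $M$ matter.

For thresholds $\tau,\theta>0$, define $\Pi(M;\tau,\theta)$ as follows. Set to zero every row and column of $M$ whose diagonal entry exceeds $\theta$. Then take the orthogonal projection onto the span of the eigenvectors of the resulting matrix with eigenvalue above $\tau$.

\paragraph{A synthetic predictor.}
Add independent noise $\delta W$ to $Y$, where $W\sim N(0,I_n)$. In an additive model, $W$ is then a second predictor with a known effect. Given the perturbed response, its law is close to $N(\delta s,I_n)$, so it is a noisy measurement of the score. For $\delta\gg n^{-1/2}$, this measurement is accurate on any subspace of small dimension. For $\delta\ll n^{-1/4}$, the perturbation hardly changes the law of the data. We choose $\delta$ between these two scales.

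\paragraph{Algorithm 1 (distillation of a test $\phi$).}
\begin{enumerate}
\item Draw $W\sim N(0,I_n)$ and set $Y'\equiv Y+\delta W$, with $\delta\equiv n^{-3/10}$. In the remaining steps, $\phi$ is evaluated at $(\cdot,Y',Z)$.
\item Average $n^3$ independent copies of the matrix $c'(c'')^T$ from \eqref{eq:M}. Let $\widehat M$ be the nearest matrix to this average, in Frobenius norm, that is positive semidefinite with trace at most $1$.
\item Set $\Pi\equiv\Pi(\widehat M;n^{-1/5},n^{-3/5})$.
\item Set $u\equiv\Pi DW/(\delta\sqrt n)$ and $\widehat s\equiv\sqrt n\,D^{-1}u$, so that $T=\ip u\zeta$.
\item Output the dCRT $\psi$ with residuals $\widehat s$ and with tails chosen so that
\[
Q_0[\psi]=Q_0[\phi],\qquad Q_0[\psi T]=Q_0[\phi T].
\]
Such tails exist by Lemma~\ref{lem:tails}. We take the smallest possible $a_+$.
\end{enumerate}
Steps 1--4 define a learner. It uses $2n^3$ evaluations of $\phi$, polynomially many draws from $f^*$, and linear algebra on $n\times n$ matrices. It does not use $K$, $H$ or any knowledge of the model.

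\subsection{The completeness theorem}

\begin{theorem}\label{thm:complete}
Let $\phi$ be any test, and let $\psi$ be the dCRT produced by Algorithm~1.
\begin{enumerate}
\item[(a)] If $\phi$ is valid, so is $\psi$. If $\phi$ is conditionally valid, so is $\psi$.
\item[(b)] For every $n$, every additive model and every $|h|\le H$,
\[
\E_h\psi\ \ge\ \E_h\phi-Cn^{-1/10}.
\]
\end{enumerate}
\end{theorem}

The order of the quantifiers is the point of the theorem. For one alternative, a dCRT with the true score as its residuals is already nearly optimal. Here a single dCRT matches $\phi$ on all additive models together. Whatever adaptivity $\phi$ has, for instance to unknown sparsity or to the shape of the noise, is inherited by one vector computed without looking at $X$.

\subsection{Comparison to existing results}

\paragraph{Model-X optimality.}
The optimal procedures of \cite{KR}, and their sequential analogs \cite{GHL}, are tuned to a point alternative. The efficiency theorem of \cite{Niu} assumes consistent estimation of the regression. Spector and Fithian \cite{SF} find knockoff statistics that are asymptotically optimal for a specified prior. Other work optimizes or compares particular families of statistics \cite{SR,ZCL,RMAG}. We know of no earlier result that compares the dCRT with all tests when the regression cannot be learned.

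\paragraph{Origins of the ingredients.}
Janssen \cite{Jan} showed that a goodness-of-fit test has appreciable local power only along a finite-dimensional subspace. Lemmas~\ref{lem:M} and~\ref{lem:proj} are a conditional, computable version of that principle. Gradients of a noise-smoothed function are also used for dimension reduction in \cite{DMN}. Perturbing the response to measure a fit goes back at least to Ye \cite{Ye}, and underlies denoising score matching \cite{Vin} and randomized inference \cite{TT,LDWR}. Step~5 is the classical completeness of two-tailed tests in an exponential family \cite{Fer}.

\section{Power and the error of the learner}\label{sec:learning}

\subsection{Testing is equivalent to learning the score}

We measure a learner by the information it retains,
\begin{equation}\label{eq:J}
J(\widehat s)\equiv\frac1n\sum_{i=1}^n\Sigma_i\,s_i^2-\frac1n\sum_{i=1}^n\Sigma_i\,(\widehat s_i-s_i)^2 .
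\end{equation}
This is the empirical Fisher information minus the in-sample squared error. It is a random variable, and its law under $\mathcal L_0$ concerns only the problem of learning from $(Y,Z)\sim P^n$.

To \emph{trim} $\widehat s$, clip its entries to $[-\log n,\log n]$. Then replace the clipped vector by $0$ if it satisfies $n^{-1}\sum_i\Sigma_i\widehat s_i^{\,2}<n^{-1/2}$.

\begin{theorem}\label{thm:learning}
Let $|h|\le H$.
\begin{enumerate}
\item[(a)] For any learner $\widehat s$, the ordinary dCRT $\psi$ with trimmed residuals satisfies, in every smooth model,
\[
\E_h\psi\ \ge\ \E_0\pow_\alpha\big(h\sqrt{J(\widehat s)_+}\big)-Cn^{-1/10}.
\]
\item[(b)] For any test $\phi$, let $\widehat s$ be the learner of Algorithm~1 and let $a\equiv a_\phi(Y',Z)$. In every additive model, $\E_0a\le\E_0\phi+Cn^{-1/10}$ and
\[
\tfrac12(\E_h\phi+\E_{-h}\phi)\ \le\ \E_0\pow_a\big(h\sqrt{J(\widehat s)_+}\big)+Cn^{-1/10}.
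\]
\end{enumerate}
\end{theorem}

The learner in part (a) may be fitted in sample and may be arbitrarily unstable. If $\phi$ is conditionally valid, then $a\le\alpha$ and the two bounds meet. Hence every CRT is dominated, in power averaged over the sign of the effect and up to $Cn^{-1/10}$, by an \emph{ordinary} dCRT.

\begin{corollary}\label{cor:extract}
In an additive model, let $\phi$ be a test with $\E_0\phi\le\alpha$. For all $j\ge0$ and $|h|\le H$, the learner of Algorithm~1 satisfies
\[
\PP_0[J(\widehat s)>j]\ \ge\ \tfrac12(\E_h\phi+\E_{-h}\phi)-\pow_\alpha(h\sqrt j)-Cn^{-1/10}.
\]
\end{corollary}

If $\phi$ runs in polynomial time, so does this learner. Thus a computational barrier to estimating the score is also a barrier to powerful testing.

\subsection{The maximin power over a function class}

Consider model \eqref{eq:plm} with $\sigma^2$ and $h$ fixed. For each $n$, fix a law for $\bm Z$ and a nonempty class $\mathcal G_n$ of functions with $\E g(\bm Z)^2\le K$. The worst-case power of a test is
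\[
\operatorname{Pow}_n(\phi)\equiv\inf_{g\in\mathcal G_n}\min\{\E_{g,h}\phi,\ \E_{g,-h}\phi\}.
\]

The corresponding learning problem is denoising. We observe $Z_i$ and $Y_i=g(Z_i)+\epsilon_i$, with $\epsilon_i\sim N(0,t)$. A \emph{denoiser} is a possibly randomized map $(Y,Z)\mapsto\widehat g\in\R^n$. Its loss and the minimax risk are
\[
\ell(\widehat g,g)\equiv\frac1n\sum_{i=1}^n\Sigma_i(\widehat g_i-g(Z_i))^2,\qquad
R_n(t)\equiv\inf_{\widehat g}\sup_{g\in\mathcal G_n}\E\,\ell(\widehat g,g).
\]
Let $\overline\Sigma_n\equiv\E\,\Sigma(\bm Z)$. Taking $\widehat g=Y$ gives $R_n(t)\le t\,\overline\Sigma_n$. Adding noise to the data shows that $R_n$ is nondecreasing. We require only that it have no jump at the true noise level:
\begin{equation}\label{eq:nojump}
\lim_{t\to\sigma^2}\limsup_{n\to\infty}|R_n(t)-R_n(\sigma^2)|=0 .
\end{equation}
This is automatic when $\mathcal G_n$ is closed under multiplication by constants in $[0,1]$, as norm balls and sparse classes are. Indeed, rescaling the data then shows that $R_n(t)/t$ is nonincreasing, so $R_n$ is $K$-Lipschitz. For arbitrary classes, Helly's selection theorem gives \eqref{eq:nojump} along a subsequence for all but countably many $\sigma^2$.

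\begin{theorem}\label{thm:maximin}
Assume \eqref{eq:nojump}, and define
\[
J_n\equiv\frac{\sigma^2\,\overline\Sigma_n-R_n(\sigma^2)}{\sigma^4}.
\]
\begin{enumerate}
\item[(a)] Every sequence of tests with $\sup_{g\in\mathcal G_n}\E_{g,0}\phi_n\le\alpha$ satisfies
\[
\operatorname{Pow}_n(\phi_n)\le\pow_\alpha(h\sqrt{J_n})+o(1).
\]
\item[(b)] Some sequence of ordinary dCRTs satisfies
\[
\operatorname{Pow}_n(\psi_n)\ge\pow_\alpha(h\sqrt{J_n})-o(1).
\]
\end{enumerate}
\end{theorem}

The tests in (a) need only control their size within the model, and may use knowledge of $\mathcal G_n$, $\sigma^2$ and the law of $\bm Z$. The tests in (b) are conditionally valid for every law of $(\bm Y,\bm Z)$. So in the maximin sense, model-free and conditional validity cost nothing asymptotically.

Theorem~\ref{thm:learning} involves the whole distribution of the loss, whereas $R_n$ involves only its mean. The link is Lemma~\ref{lem:amplify}. It turns a denoiser that succeeds with small constant probability into one that succeeds with probability tending to one, at any smaller noise level.

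\subsection{Example: regressions that cannot be predicted}

Let $\Sigma\equiv1$ and $\sigma=1$, and let $\bm Z$ be uniform on $[0,1]$. Let $\mathcal G_n$ contain all measurable functions with values in $\{-b,b\}$. Assigning independent signs to arbitrarily short intervals shows that any regression fitted on separate data has worst-case error $\mathcal E^2\ge b^2$. The formula of \cite{KR} then gives information at most $1/(1+b^2)$.

However, the in-sample denoiser $\widehat g_i=b\operatorname{sign}(Y_i)$ has loss converging to $4b^2\Phi(-b)$. By Theorem~\ref{thm:learning}(a), its dCRT attains information $1-4b^2\Phi(-b)$. This tends to the oracle value $1$ as $b\to\infty$.

\subsection{Comparison to existing results}

For a regression $\widehat g$ fitted on separate data, take $\widehat s_i=(Y_i-\widehat g(Z_i))/(\sigma^2+\mathcal E^2)$. Under the assumptions of \cite[Theorem 4]{KR}, $J(\widehat s)$ converges in probability to $\overline\Sigma/(\sigma^2+\mathcal E^2)$, where $\overline\Sigma\equiv\lim\overline\Sigma_n$. The bound in Theorem~\ref{thm:learning}(a) is then their power formula. Similar formulas hold for particular in-sample fits \cite{WJ,CMW} and for regression adjustment in experiments \cite{Wager}. Each of these describes a given procedure. Theorems~\ref{thm:learning}(b) and~\ref{thm:maximin}(a) are converses that apply to every procedure. When $R_n(\sigma^2)\to0$, we recover the efficiency bound of the consistent regime \cite{Niu}.

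The error in \eqref{eq:J} is an in-sample score matching loss \cite{Hyv}. Score matching has been connected to the efficiency of $M$-estimators in linear regression by Feng et al.\ \cite{FKXS}. Lemma~\ref{lem:amplify} adapts the blowing-up method of information theory \cite{AGK}, in its reverse hypercontractive form \cite{MOS,LHV}.

\section{Beyond additive effects}\label{sec:general}

Smooth models also include logistic and probit regression, and effects that are modified by a bounded function of $\bm Z$. The synthetic predictor is no longer available, but the subspace of Section~\ref{sec:algorithm} is. We say that a test is \emph{based on $r$ residual vectors} if it depends on $X$ only through $r$ statistics of the form \eqref{eq:T}, each with its own learner. It may depend on $(Y,Z)$ in any way.

\begin{theorem}\label{thm:general}
For any test $\phi$ and any integer $1\le r\le n^{1/10}$, there is a test $\psi$ based on $r$ residual vectors such that $a_\psi=a_\phi$ and
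\[
|\E_h\psi-\E_h\phi|\le Cr^{-1/2}
\]
for every smooth model and every $|h|\le H$.
\end{theorem}

Liu et al.\ \cite{LKJR} observed that one residual vector is a poor choice in the presence of interactions. The next result shows that any fixed number can fail even without interactions.

\begin{proposition}\label{prop:logistic}
Let $\bm X\sim N(0,1)$ be independent of $\bm Z\sim\operatorname{Unif}[0,1]$. Let $\bm Y$ be binary, with log-odds $h\bm X/\sqrt n+g(\bm Z)$. For every $r\ge1$ and $\eta>0$ there are constants $h,L$ such that, for all large $n$, some finite class $\mathcal G_n$ of functions bounded by $L$ has the following properties.
\begin{enumerate}
\item[(a)] One level-$\alpha$ CRT has power at least $1-\eta$ against every $g\in\mathcal G_n$.
\item[(b)] Every valid test based on $r$ residual vectors has power at most $\alpha+\eta$ against some $g\in\mathcal G_n$.
\end{enumerate}
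\end{proposition}

The reason is that hidden variation in $g$ can weaken the effect of $\bm X$ on a binary response without leaving any trace in $(Y,Z)$. So some restriction such as additivity is necessary in Theorem~\ref{thm:complete}.

\section{Discussion}

For local additive effects, the choice of an MX statistic reduces to the choice of a score estimate. Elaborate statistics cannot improve on the best distilled one, and the error that governs power is the in-sample error of the score.

Several limitations remain. We treat a scalar predictor and effects of order $n^{-1/2}$. We have not optimized the exponent $1/10$, and Algorithm~1 is a reduction that we do not propose for routine use. The amplification behind Theorem~\ref{thm:maximin}(b) is not computationally efficient, though it is unnecessary for a minimax denoiser whose loss already concentrates. Our comparisons all carry a vanishing error, so they do not address exact finite-sample optimality. It would be interesting to characterize the models in which one residual vector suffices, particularly for count data, and to find analogs for multiple testing.

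\appendix

\section{Proofs of main results}

Bounds that involve $C$ are trivial for bounded $n$, so we take $n$ large. Let $\mathcal A$ be the event that $\max_i|s_i|\le\log n$ and $n^{-1}\sum_is_i^2\le2K$. On $\mathcal A$,
\begin{equation}\label{eq:w}
|w|\le C,\qquad\|w\|_\infty\le Cn^{-1/2}\log n .
\end{equation}

Under the \emph{tilted law}, $(Y',Z)\sim P^n$. Given $(Y',Z)$, the vectors $X\sim Q_{hw}$ and $W\sim N(\delta s,I_n)$ are independent. Here $s$, $w$ and $\mathcal A$ are evaluated at $(Y',Z)$. We write $\E^*$ for the expectation over $(Y',Z,W)$ and any auxiliary draws. It does not depend on $h$. Lemma~\ref{lem:local} shows that the tilted law approximates the true one, and that $\PP^*[\mathcal A^c]\le C/n$.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
(a) Under any null, $X\sim Q_0$ given $(Y,Z)$, $W$ and the draws in step~2. So the conditional rejection probability of $\psi$ is $a_\phi(Y',Z)$. This is at most $\alpha$ if $\phi$ is conditionally valid. The pairs $(Y'_i,Z_i)$ are i.i.d., so its mean is at most $\alpha$ if $\phi$ is valid.

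(b) The test $\psi$ is a randomized function of $(X,W,Y',Z)$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:transfer}
|\E_h\phi-\E^*Q_{hw}[\phi]|\le Cn^{-1/2},\qquad|\E_h\psi-\E^*Q_{hw}[\psi]|\le Cn^{-1/10}.
\end{equation}
We work under the tilted law from now on, with $M$ evaluated at $(Y',Z)$.

\emph{Step 1: the estimation errors.} Let
\[
\nu\equiv u-\Pi w=\Pi D(W-\delta s)/(\delta\sqrt n).
\]
The vector $W-\delta s$ is standard normal and independent of $(Y',Z,\Pi)$. By Lemma~\ref{lem:proj}, $\Pi$ has rank at most $n^{1/5}$. Hence
\[
\E^*|\nu|^2\le Kn^{1/5}/(n\delta^2)=Kn^{-1/5}.
\]

In \eqref{eq:M}, the redrawn coordinates of $X'$ and $X''$ are independent given $B$. So $\E[|c'|^2|c''|^2\mid Y',Z]\le n^2$. The matrix $M$ lies in the closed convex set used in step~2, by Lemma~\ref{lem:M}, and projection onto this set is nonexpansive. Therefore $\E^*\|\widehat M-M\|_F^2\le1/n$.

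Let $\mathcal B$ be the event that $\mathcal A$ holds, $|\nu|\le1$ and $\|\widehat M-M\|_F\le n^{-1/5}$. By Markov's inequality, $\PP^*[\mathcal B^c]\le Cn^{-1/5}$. Put $\Delta\equiv n^{-1/10}+|\nu|$, so that $\E^*\Delta\le Cn^{-1/10}$.

\emph{Step 2: geometry on $\mathcal B$.} Let $e\equiv u/|u|$, with $e\equiv0$ if $u=0$. We have $|u|\le C$. Lemma~\ref{lem:proj} and \eqref{eq:w} give
\[
\|e\|_\infty\le n^{-1/5},\qquad
\|w-u\|_M\le2n^{-1/10}|w|+n^{3/10}\|w\|_\infty+|\nu|\le C\Delta .
\]
Since $e$ lies in the range of $\Pi$,
\begin{equation}\label{eq:calibrated}
\ip ew=\ip e{\Pi w}=|u|-\ip e\nu .
\end{equation}

\emph{Step 3: comparison of powers on $\mathcal B$.} The function
\[
\Gamma(x)\equiv\Phi(\Phi^{-1}(a_+)+x)+\Phi(\Phi^{-1}(a_-)-x)
\]
is $1$-Lipschitz. We have
\begin{align}
Q_{hw}[\phi]&\le Q_{hu}[\phi]+C\Delta&&\text{by Lemma~\ref{lem:M}}\notag\\
&\le Q_{hu}[\psi]+C\Delta&&\text{by Lemma~\ref{lem:tails}}\notag\\
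&\le\Gamma(h|u|)+C\Delta&&\text{by Lemma~\ref{lem:normal}}\label{eq:chain}\\
&\le\Gamma(h\ip ew)+C\Delta&&\text{by \eqref{eq:calibrated}}\notag\\
&\le Q_{hw}[\psi]+C\Delta&&\text{by Lemma~\ref{lem:normal}.}\notag
\end{align}
If $u=0$, then $\psi$ rejects with probability $\Gamma(0)$ whatever the value of $X$, and the same chain holds. Taking expectations and using \eqref{eq:transfer} completes the proof.
\end{proof}

For the next proofs we record some properties of $\pow_a$. By the Neyman--Pearson lemma, $\pow_a(x)$ is the largest power at level $a$ for testing $N(0,1)$ against $\frac12N(x,1)+\frac12N(-x,1)$. So it is concave and nondecreasing in $a$, and it vanishes at $a=0$. It is even in $x$ and nondecreasing in $|x|$. Its second derivative in $x$ is at most $\E|N(0,1)^2-1|\le1$ in absolute value. Hence
\begin{equation}\label{eq:lip}
|\pow_a(h\sqrt j)-\pow_a(h\sqrt{j'})|\le h^2|j-j'|\qquad\text{for all }j,j'\ge0 .
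\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:learning}]
(a) By Lemma~\ref{lem:local}, we may assume that $(Y,Z)\sim P^n$ and $X\sim Q_{hw}$, and we may restrict to $\mathcal A$. Let $u$ be $D/\sqrt n$ times the clipped residual vector. On $\mathcal A$, clipping does not increase any error $|\widehat s_i-s_i|$. Hence
\[
J(\widehat s)\le2\ip uw-|u|^2 .
\]

If $|u|<n^{-1/4}$, the trimmed vector is zero and the conditional power is $\alpha$. In this case $J(\widehat s)\le Cn^{-1/4}$, and \eqref{eq:lip} gives the required bound.

Otherwise, $e\equiv u/|u|$ satisfies $\|e\|_\infty\le Cn^{-1/4}\log n$. By Lemma~\ref{lem:normal}, the conditional power is at least $\pow_\alpha(h\ip ew)-Cn^{-1/10}$. Also $J(\widehat s)\le2|u|\ip ew-|u|^2\le\ip ew^2$. Taking expectations proves (a).

(b) We have $\E^*a=\E_0\phi$, so Lemma~\ref{lem:local} at $h=0$ gives the bound on $\E_0a$.

Next we use the objects from the proof of Theorem~\ref{thm:complete}. The function $\Gamma$ is the power function of a normal test of level $a=a_++a_-$. So $\frac12(\Gamma(x)+\Gamma(-x))\le\pow_a(x)$. Let
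\[
J'\equiv2\ip u{w(Y',Z)}-|u|^2 .
\]
By \eqref{eq:calibrated}, $J'=|u|^2-2\ip u\nu$, so $|J'_+-|u|^2|\le C|\nu|$ on $\mathcal B$. Average \eqref{eq:chain} over $\pm h$, and use \eqref{eq:transfer} and \eqref{eq:lip}. This gives
\[
\tfrac12(\E_h\phi+\E_{-h}\phi)\le\E^*\pow_a\big(h\sqrt{J'_+}\big)+Cn^{-1/10}.
\]
By Lemma~\ref{lem:local} at $h=0$, we may replace $\E^*$ by $\E_0$. The same lemma shows that $|u|\le C$ with $\PP_0$-probability at least $1-Cn^{-1/10}$.

It remains to move the score from $Y'$ to $Y$. We have $J(\widehat s)-J'=2\ip u{w(Y,Z)-w(Y',Z)}$. In an additive model, $s$ is $K$-Lipschitz in $y$ by \eqref{eq:smooth}. Hence $\E_0|w(Y,Z)-w(Y',Z)|\le K^{3/2}\delta$. Another use of \eqref{eq:lip} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extract}]
By monotonicity and Jensen's inequality,
\[
\E_0\pow_a\big(h\sqrt{J(\widehat s)_+}\big)\le\PP_0[J(\widehat s)>j]+\pow_{\E_0a}(h\sqrt j).
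\]
Concavity gives $\pow_{\alpha+\eta}(x)\le\pow_\alpha(x)+\eta/\alpha$ for $0\le\eta\le1-\alpha$. Now apply Theorem~\ref{thm:learning}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximin}]
It suffices to work along subsequences on which $R_n(\sigma^2)\to R$ and $\overline\Sigma_n\to\overline\Sigma$. Then $J_n\to J_\infty\equiv(\sigma^2\overline\Sigma-R)/\sigma^4\ge0$.

The relation $\widehat s=(Y-\widehat g)/\sigma^2$ is a bijection between learners and denoisers. At $h=0$, Chebyshev's inequality gives
\begin{equation}\label{eq:Jloss}
\sigma^4J(\widehat s)=\frac1n\sum_i\Sigma_i\epsilon_i^2-\ell(\widehat g,g)=\sigma^2\overline\Sigma-\ell(\widehat g,g)+o_p(1),
\end{equation}
uniformly in $g$ and $\widehat g$.

(a) Suppose that $\operatorname{Pow}_n(\phi_n)\ge\pow_\alpha(h\sqrt{J_\infty})+3c$ along a further subsequence, for some $c>0$. Choose $\eta>0$ so that $j\equiv J_\infty+2\eta/\sigma^4$ satisfies $\pow_\alpha(h\sqrt j)\le\pow_\alpha(h\sqrt{J_\infty})+c$.

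Corollary~\ref{cor:extract} gives learners with $\PP_{g,0}[J(\widehat s)>j]\ge2c-o(1)$, uniformly over $g\in\mathcal G_n$. By \eqref{eq:Jloss}, for large $n$ the corresponding denoisers satisfy
\[
\inf_{g\in\mathcal G_n}\PP_{g,0}[\ell(\widehat g,g)\le R-\eta]\ge c .
\]
Lemma~\ref{lem:amplify} then gives $\limsup R_n(t)\le R-\eta$ for every $t<\sigma^2$. This contradicts \eqref{eq:nojump}.

(b) Fix $\eta>0$. By \eqref{eq:nojump}, there is $t'>\sigma^2$ such that, for large $n$, some denoiser has worst-case risk at most $R+\eta$ at noise variance $t'$. By Markov's inequality, its loss is at most $R+2\eta$ with probability at least $\eta/(R+2\eta)$, for every $g$.

Lemma~\ref{lem:amplify} gives denoisers at noise variance $\sigma^2$ whose loss is at most $R+3\eta$ with probability tending to one, uniformly in $g$. By \eqref{eq:Jloss} and Theorem~\ref{thm:learning}(a), the corresponding ordinary dCRTs satisfy
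\[
\liminf_n\operatorname{Pow}_n(\psi_n)\ge\pow_\alpha\big(h\sqrt{(J_\infty-4\eta/\sigma^4)_+}\big).
\]
Since $\eta$ is arbitrary, the supremum of $\operatorname{Pow}_n$ over ordinary dCRTs is at least $\pow_\alpha(h\sqrt{J_n})-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Construction.} Fix $(Y,Z)$, and put $\Pi\equiv\Pi(M;r^{-1},r^{-7})$ and $\kappa\equiv r^{-1/2}$. By Lemma~\ref{lem:proj}, $\Pi$ has rank at most $r$ and $\Pi_{ii}\le r^{-6}$. Let $N\sim N(0,I_n)$ be independent of $X\sim Q_0$, and let $S\equiv\Pi(\zeta+\kappa N)$. For $x$ in the range of $\Pi$, define
\[
\varphi(x)\equiv\E[\phi\mid S=x]=\frac{Q_0[\phi\,e^{-|x-\Pi\zeta|^2/(2\kappa^2)}]}{Q_0[e^{-|x-\Pi\zeta|^2/(2\kappa^2)}]},\qquad F(x)\equiv\E\,\varphi(x+\kappa\Pi N).
\]
Set $\psi\equiv F(\Pi\zeta)$. The coordinates of $\Pi\zeta$ in an orthonormal basis of the range of $\Pi$ are statistics of the form \eqref{eq:T}. So $\psi$ is based on $r$ residual vectors. Also $Q_0[\psi]=\E\,\varphi(S)=Q_0[\phi]$.

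Since $F$ is a Gaussian smoothing of a $[0,1]$-valued function, its $j$th derivative along any unit vector is at most $\sqrt{j!}\,\kappa^{-j}$ in absolute value.

By Lemma~\ref{lem:local}, it suffices to show that $|Q_v[\phi]-Q_v[\psi]|\le C\kappa$ on $\mathcal A$, where $v\equiv hw$. Let $u\equiv\Pi v$. We have $\|v\|_\infty\le Cr^{-4}$ because $r\le n^{1/10}$, and $\|u\|_\infty\le Cr^{-3}$ by Lemma~\ref{lem:proj}.

\emph{From $Q_v[\phi]$ to $Q_u[\phi]$.} Lemma~\ref{lem:proj} gives $\|v-u\|_M\le C\kappa$. So $|Q_v[\phi]-Q_u[\phi]|\le C\kappa$ by Lemma~\ref{lem:M}.

\emph{From $Q_u[\phi]$ to $Q_u[\psi]$.} The likelihood ratio of $Q_u\otimes N(\kappa u,I_n)$ to $Q_0\otimes N(0,I_n)$ is proportional to $e^{\ip uS}$, which is a function of $S$. Hence $\phi$ and $\varphi(S)$ have the same mean under the former law. That is, $Q_u[\phi]=Q_u[F(\Pi\zeta+\kappa^2u)]$. The bound on the first derivative gives $|Q_u[\phi]-Q_u[\psi]|\le C\kappa$.

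\emph{From $Q_u[\psi]$ to $Q_v[\psi]$.} By \eqref{eq:moments} below, the means of $\Pi\zeta$ under $Q_u$ and $Q_v$ are both within $Cr^{-3}$ of $u$. The variances of each $\zeta_i$ under the two laws differ by at most $Cr^{-3}$, and the third absolute central moments are bounded.

First shift the mean. Then swap the centered coordinates one at a time, using a third-order Taylor expansion of $F$. The $i$th coordinate moves $\Pi\zeta$ along a vector of length $\Pi_{ii}^{1/2}$, and $\sum_i\Pi_{ii}\le r$. Therefore
\[
|Q_u[\psi]-Q_v[\psi]|\le C\Big(\kappa^{-1}r^{-3}+\kappa^{-2}r^{-3}\sum_i\Pi_{ii}+\kappa^{-3}\sum_i\Pi_{ii}^{3/2}\Big)\le Cr^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logistic}]
Let $m$ be an integer to be chosen, and put $h\equiv2m^{3/4}$. Split $[0,1]$ into $m$ equal intervals $I_1,\dots,I_m$, and split each of these into $n^3$ equal cells. Let $\mathcal G_n$ consist of the functions that vanish on one interval $I_k$ and equal $L$ or $-L$ on each cell outside it.

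These are smooth models with $K=1$ and $s_i=Y_i-(1+e^{-g(Z_i)})^{-1}$. By Lemma~\ref{lem:local}, at a cost of $o(1)$ uniformly in $g$, we may assume that $(Y,Z)\sim P^n$ and $X\sim N(hw,I_n)$. Let $n_k\equiv\#\{i:Z_i\in I_k\}$.

(a) Use the CRT with statistic $\max_kT_k$, where
\[
T_k\equiv(n_k\vee1)^{-1/2}\sum_{i:Z_i\in I_k}(2Y_i-1)X_i .
\]
By a union bound, its critical value is at most $\sqrt{2\log(m/\alpha)}$. If $g$ vanishes on $I_k$ and $n_k\ge1$, then $T_k$ is conditionally normal with variance $1$ and mean $\frac h2\sqrt{n_k/n}$. This mean converges in probability to $m^{1/4}$. So (a) holds for all large $m$, once $n$ is large.

(b) A test based on $r$ residual vectors depends on $X$ only through $\Pi X$. Here $\Pi$ is a projection of rank at most $r$, determined by $(Y,Z)$ and auxiliary randomness. The total variation distance between $N(h\Pi w,\Pi)$ and $N(0,\Pi)$ is at most $h|\Pi w|$. So a valid test has power at most $\alpha+h\,\E|\Pi w|+o(1)$.

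Define $w^{(k)}_i\equiv(Y_i-\frac12)\mathbf 1\{Z_i\in I_k\}/\sqrt n$. If $g$ vanishes on $I_k$, then $\E|w-w^{(k)}|^2\le e^{-L}$.

Now draw $g$ by choosing $k$ and all the signs uniformly and independently. With probability at least $1-1/n$, no two $Z_i$ share a cell, and in that case the $Y_i$ are independent fair bits. So the law of $(k,Y,Z)$ is within $1/n$ in total variation of one under which $k$ is independent of $(Y,Z)$. The vectors $w^{(1)},\dots,w^{(m)}$ are orthogonal, so
\[
\frac1m\sum_{k=1}^m|\Pi w^{(k)}|^2\le\frac rm\max_k\frac{n_k}{4n}.
\]
The mean of the right side tends to $r/(4m^2)$. The average power over $g$ is therefore at most
\[
\alpha+\sqrt r\,m^{-1/4}+he^{-L/2}+o(1).
\]
Choose $m$ large, then $L$, then $n$.
\end{proof}

\section{Technical lemmas}

Let $\Lambda_i(t)\equiv\log Q_0[e^{t\zeta_i}]$. By \eqref{eq:X} and Jensen's inequality, $0\le\Lambda_i(t)\le Kt^2/2$. In this section, $C_\rho$ denotes constants that depend only on $K$ and a radius $\rho$.

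For $|t|\le\rho$, the density $e^{t\zeta_i-\Lambda_i(t)}$ is at most $e^{\rho|\zeta_i|}$. So by \eqref{eq:X}, the moments of $\zeta_i$ up to order three under the tilt are at most $C_\rho$. The second $t$-derivative of the density also has $L^2(Q_0)$ norm at most $C_\rho$. Taylor's theorem gives
\begin{equation}\label{eq:moments}
\begin{gathered}
|\Lambda_i'(t)-t|\le C_\rho t^2,\qquad|\Lambda_i''(t)-1|\le C_\rho|t|,\\
\|e^{t\zeta_i-\Lambda_i(t)}-1-t\zeta_i\|_{L^2(Q_0)}\le C_\rho t^2 .
\end{gathered}
\end{equation}

\begin{lemma}[Local approximation]\label{lem:local}
Consider a smooth model and $|h|\le H$. Then $P^n[\mathcal A^c]\le C/n$. The law of $(X,Y,Z)$ under $\mathcal L_h$ is within total variation $Cn^{-1/2}$ of the law of $(X,Y',Z)$ under the tilted law.

If the model is additive and $W\sim N(0,I_n)$ is independent of the data, then the law of $(X,W,Y+\delta W,Z)$ is within $Cn^{-1/10}$ of the tilted law of $(X,W,Y',Z)$.
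\end{lemma}

\begin{proof}
By \eqref{eq:smooth},
\begin{equation}\label{eq:taylor}
|\log(p_t/p_0)-ts|\le Kt^2/2 .
\end{equation}
Integrating the resulting lower bound on $p_t$ gives $\E_0[e^{ts}\mid\bm Z]\le e^{Kt^2/2}$. So $s$ is sub-Gaussian, with variance at most $K$ and a bounded fourth moment. A union bound and Chebyshev's inequality give $P^n[\mathcal A^c]\le C/n$.

We prove the two approximations together, taking $\delta=0$ for the first. Consider one observation. Under a reference law $\E_\circ$, let $\bm X\sim f^*$, $\bm W\sim N(0,1)$ and $\bm Y\sim p_0$ be independent given $\bm Z$. Put
\[
\beta\equiv h/\sqrt n,\qquad t\equiv\beta(\bm X-\mu(\bm Z))+\delta\bm W,\qquad\omega^2\equiv K^2\beta^2+\delta^2 .
\]
Given $\bm Z$, the variable $t$ is sub-Gaussian with variance proxy $\omega^2$, and it is independent of $s$. The true and tilted laws have densities
\[
r_1=p_t/p_0,\qquad r_2=\exp\{ts-\Lambda(\beta\sqrt\Sigma\,s)-\delta^2s^2/2\}
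\]
with respect to the reference law, where $\Lambda$ is the conditional cumulant function of $\bm\zeta$. For $\delta>0$, the formula for $r_1$ uses additivity.

By \eqref{eq:taylor}, $\max(r_1,r_2)\le e^{ts+Kt^2/2}$ and $|\log(r_1/r_2)|\le V\equiv(Kt^2+\omega^2s^2)/2$. By Cauchy--Schwarz,
\[
\E_\circ(\sqrt{r_1}-\sqrt{r_2})^2\le\tfrac14\E_\circ[e^{ts+Kt^2/2}V^2]\le\tfrac14(\E_\circ e^{3Kt^2})^{1/2}(\E_\circ V^4)^{1/2}\le C\omega^4,
\]
since $\omega$ is small for large $n$. Squared Hellinger distance is subadditive over products. So the total variation distance for $n$ observations is at most $C\sqrt n\,\omega^2$, which gives both claims.
\end{proof}

\begin{lemma}[The directions a test can see]\label{lem:M}
Fix $(Y,Z)$ and a test $\phi$. The matrix $M$ in \eqref{eq:M} is positive semidefinite, with $\tr M\le1/4$. For $|v|,|v'|\le\rho$,
\[
|Q_v[\phi]-Q_{v'}[\phi]|\le C_\rho\big(\|v-v'\|_M+\|v\|_\infty+\|v'\|_\infty\big).
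\]
\end{lemma}

\begin{proof}
\emph{The trace.} Let $X\sim Q_0$, and let $\mathcal F$ be generated by $B$ and the coordinates $X_i$ with $B_i=1$. Define $b_i\equiv(1-B_i)\,\E[\phi\zeta_i\mid\mathcal F]$. Given the bits and the shared coordinates, $c'$ and $c''$ are independent with mean $b$. Hence $M=\E[bb^T]$.

Given $\mathcal F$, the $\zeta_i$ with $B_i=0$ are centered and orthonormal. Bessel's inequality gives $|b|^2\le\operatorname{Var}[\phi\mid\mathcal F]\le1/4$. So $\tr M\le1/4$.

\emph{A multilinear version.} Let $G(v)\equiv Q_0[\phi\prod_i(1+v_i\zeta_i)]$. The variable $L_v\equiv\prod_j(1+2B_jv_j\zeta_j)$ is $\mathcal F$-measurable, and $\E L_v^2=\prod_j(1+2v_j^2)\le e^{2|v|^2}$. Averaging over the bits gives
\[
\E[b_iL_v]=\E[(1-B_i)\phi\zeta_iL_v]=\tfrac12Q_0\Big[\phi\zeta_i\prod_{j\ne i}(1+v_j\zeta_j)\Big]=\tfrac12\partial_iG(v).
\]
By Cauchy--Schwarz, $|\ip{\nabla G(v)}x|\le2e^{|v|^2}\|x\|_M$ for all $x$. Hence $|G(v)-G(v')|\le2e^{\rho^2}\|v-v'\|_M$.

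\emph{Comparison with the tilt.} It remains to show that $|Q_v[\phi]-G(v)|\le C_\rho\|v\|_\infty$. Norms and inner products of functions are taken in $L^2(Q_0)$. Put
\[
d_i\equiv e^{v_i\zeta_i-\Lambda_i(v_i)}-1-v_i\zeta_i,\qquad y_i\equiv v_i\zeta_i+\lambda d_i\quad\text{for }\lambda\in[0,1].
\]
These are centered functions of $X_i$. By \eqref{eq:moments}, $\sum_i\|d_i\|^2\le C_\rho\|v\|_\infty^2$ and $\sum_i\|y_i\|^2\le C_\rho$.

The $\lambda$-derivative of $\prod_i(1+y_i)$ is $\sum_kd_k\prod_{i\ne k}(1+y_i)$. By independence, its squared norm is
\[
\sum_k\|d_k\|^2\prod_{i\ne k}(1+\|y_i\|^2)+\sum_{k\ne l}\ip{d_k}{y_k}\ip{d_l}{y_l}\prod_{i\ne k,l}(1+\|y_i\|^2)\le C_\rho\sum_k\|d_k\|^2 .
\]
Integrating over $\lambda$ shows that $dQ_v/dQ_0$ is within $C_\rho\|v\|_\infty$ of $\prod_i(1+v_i\zeta_i)$ in $L^2(Q_0)$. Since $0\le\phi\le1$, the claim follows.
\end{proof}

\begin{lemma}[The projection]\label{lem:proj}
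Let $M$ and $\widehat M$ be positive semidefinite with trace at most $1$, and let $\Pi\equiv\Pi(\widehat M;\tau,\theta)$. Then $\Pi$ has rank at most $1/\tau$, and $\Pi_{ii}\le\theta/\tau$. Every $x$ in its range satisfies $\|x\|_\infty\le\sqrt{\theta/\tau}\,|x|$. If $\|\widehat M-M\|_F\le\tau$, then
\[
\|v-\Pi v\|_M\le2\sqrt\tau\,|v|+\|v\|_\infty/\sqrt\theta\qquad\text{for all }v\in\R^n .
\]
\end{lemma}

\begin{proof}
Let $A\equiv\{i:\widehat M_{ii}\le\theta\}$. Its complement has at most $1/\theta$ elements. Let $\widehat M_A$ and $v_A$ be obtained by setting to zero the rows, columns and entries outside $A$. We have $\Pi\preceq\widehat M_A/\tau$, which gives the bounds on the rank and on the diagonal. For $x=\Pi x$, Cauchy--Schwarz gives $|x_i|\le\Pi_{ii}^{1/2}|x|$.

For the last claim, write $v-\Pi v=(I-\Pi)v_A+v_{A^c}$. The first term is supported on $A$ and lies in the span of the eigenvectors of $\widehat M_A$ with eigenvalue at most $\tau$. So its $\widehat M$-norm is at most $\sqrt\tau\,|v|$. The second term has $\widehat M$-norm at most $|v_{A^c}|\le\|v\|_\infty/\sqrt\theta$. Finally, $\|x\|_M\le\|x\|_{\widehat M}+\sqrt\tau\,|x|$ for all $x$, and $|v-\Pi v|\le|v|$.
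\end{proof}

\begin{lemma}[Normal approximation]\label{lem:normal}
Let $|e|=1$ and $|v|\le\rho$, and let $\mathsf p$ be the $p$-value of $T=\ip e\zeta$. For all $x\in[0,1]$,
\[
\big|Q_v[\mathsf p\le x]-\Phi(\Phi^{-1}(x)+\ip ev)\big|\le C_\rho(\|e\|_\infty+\|v\|_\infty)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\eta\equiv\|e\|_\infty+\|v\|_\infty$ and $m\equiv\ip ev$. We may assume that $\eta$ is small and $0<x<1$.

Under $Q_v$, the statistic $T$ is a sum of independent terms. By \eqref{eq:moments}, its mean is $m+O(\eta)$ and its variance is $1+O(\eta)$. The third absolute central moments of the terms sum to $O(\eta)$. By the Berry--Esseen theorem, both $Q_v[T>c]$ and $Q_v[T\ge c]$ equal $\Phi(m-c)+O(\eta)$, uniformly in $c$.

Choose $c$ with $Q_0[T>c]\le x\le Q_0[T\ge c]$. Up to null sets,
\[
\{T>c\}\subset\{\mathsf p\le x\}\subset\{T\ge c\}.
\]
Hence $Q_v[\mathsf p\le x]=\Phi(m-c)+O(\eta)$. The case $v=0$ shows that the interval between $-c$ and $\Phi^{-1}(x)$ has $N(0,1)$-mass $O(\eta)$. By Cauchy--Schwarz, its $N(-m,1)$-mass is $e^{m^2/2}\,O(\sqrt\eta)$. The claim follows.
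\end{proof}

The next lemma is classical \cite{Fer}. We include a proof for completeness.

\begin{lemma}[Two tails suffice]\label{lem:tails}
Fix $(Y,Z)$, a test $\phi$ and $T=\ip u\zeta$. Some dCRT $\psi$ based on $T$ satisfies $Q_0[\psi]=Q_0[\phi]$ and $Q_0[\psi T]=Q_0[\phi T]$. Any such $\psi$ satisfies $Q_{hu}[\psi]\ge Q_{hu}[\phi]$ for all $h\in\R$.
\end{lemma}

\begin{proof}
Let $a\equiv Q_0[\phi]$. The cases $a\in\{0,1\}$ are trivial. Under $Q_0$, the $p$-value is uniform and $T=q(\mathsf p)$ almost surely, where $q$ is the nonincreasing upper quantile function of $T$. Let $\bar\phi(x)\equiv Q_0[\phi\mid\mathsf p=x]$. For $b\in[0,a]$, let $\psi_b$ be the indicator of $(0,b]\cup(1-a+b,1)$.

The map $b\mapsto\int\psi_bq$ is continuous. Its values at $b=0$ and $b=a$ are the minimum and maximum of $\int fq$ over functions $0\le f\le1$ with $\int f=a$. So it takes the value $\int\bar\phi q$ at some $b$. The smallest such $b$ is a measurable function of the data.

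For any such $b$, we must show that $\int(\psi_b-\bar\phi)e^{hq}\ge0$. Suppose first that $0<b<a$. Let $l$ be the affine function that agrees with $t\mapsto e^{ht}$ at $q(b)$ and at $q(1-a+b)$, taking the tangent if these points coincide. By convexity, $(\psi_b-\bar\phi)(e^{hq}-l(q))\ge0$ pointwise. Also $\int(\psi_b-\bar\phi)\,l(q)=0$. The inequality follows.

If $b=a$, then $(\psi_b-\bar\phi)(q-q(a))$ is nonnegative and has integral zero. So $\psi_b=\bar\phi$ almost everywhere outside $\{q=q(a)\}$, and $\int(\psi_b-\bar\phi)e^{hq}=0$. The case $b=0$ is symmetric.
\end{proof}

The following is a weak form of reverse hypercontractivity \cite{MOS,LHV}, with a change of measure built in.

\begin{lemma}\label{lem:reverse}
Let $P\ll P_\circ$ be probability measures on $\Omega$ with $\int(dP/dP_\circ)^2\,dP_\circ\le b$, and let $0<\gamma\le1/4$. Let $\mathcal R$ be the Markov operator on $\Omega^n$ that redraws each coordinate from $P_\circ$ independently with probability $\gamma$. There is a constant $C_b$, depending only on $b$, such that for every measurable $f:\Omega^n\to[0,1]$,
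\[
\int\log\mathcal Rf\,dP^n\ \ge\ \frac1\gamma\log\int f^\gamma\,dP^n-C_b\,n\gamma\log^2(1/\gamma).
\]
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to treat bounded $f$ with positive infimum. Write $\|f\|_\gamma\equiv(\E f^\gamma)^{1/\gamma}$, with expectations under $P$ or its powers. Let $\eta\equiv C_b\gamma\log^2(1/\gamma)$.

Let $n=1$. By homogeneity, assume $\int f\,dP_\circ=1$. Put $V\equiv\log\max(f,\gamma)$. Then $\mathcal Rf=(1-\gamma)f+\gamma\ge(1-\gamma)e^V$, so $\E\log\mathcal Rf\ge\E V-2\gamma$. On the other hand,
\[
\log\|f\|_\gamma\le\gamma^{-1}(\E e^{\gamma V}-1)\le\E V+\tfrac\gamma2\,\E[V^2e^{\gamma V_+}].
\]
We have $V^2e^{\gamma V_+}\le\log^2\gamma+16\sqrt f$, and $\E\sqrt f\le\sqrt b$ by Cauchy--Schwarz. This proves the case $n=1$.

For general $n$, write $\mathcal R=\mathcal R_1\mathcal R'$, where $\mathcal R'$ acts on $x'=(x_2,\dots,x_n)$. Let $F(x')\equiv\|f(\cdot,x')\|_\gamma$. The functional $\|\cdot\|_\gamma$ is concave on positive functions. So the case $n=1$ and Jensen's inequality give
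\[
\E_{x_1}\log\mathcal Rf\ge\log\|\mathcal R'f(\cdot,x')\|_\gamma-\eta\ge\log\mathcal R'F(x')-\eta .
\]
Since $\|F\|_\gamma=\|f\|_\gamma$, induction on $n$ completes the proof.
\end{proof}

\begin{lemma}[Amplification]\label{lem:amplify}
In the setting of Theorem~\ref{thm:maximin}, fix $0<t<t'$, $R\ge0$ and $c>0$. Suppose that at noise variance $t'$, along a sequence of values of $n$, some denoisers satisfy $\PP[\ell(\widehat g,g)\le R]\ge c$ for all $g\in\mathcal G_n$. Then at noise variance $t$, along the same sequence, some denoisers $\check g$ satisfy
\[
\sup_{g\in\mathcal G_n}\E\,(\ell(\check g,g)-R)_+\to0 .
\]
\end{lemma}

\begin{proof}
All bounds below are uniform in $g$, and constants may depend on $t$, $t'$, $R$ and $c$.

\emph{Step 1: split the noise.} As in \cite{TT,LDWR}, let $\kappa\equiv\sqrt{t'-t}$, draw $N\sim N(0,I_n)$, and set
\[
Y'\equiv Y+\kappa N,\qquad Y''\equiv Y-(t/\kappa)N .
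\]
Given $Z$, these vectors are independent and Gaussian, with common mean $\vartheta\equiv(g(Z_i))_{i\le n}$. The noise $\epsilon'\equiv Y'-\vartheta$ has variance $t'$, and $\epsilon''\equiv Y''-\vartheta$ has a fixed finite variance.

\emph{Step 2: generate candidates.} Let $P$ be the law of $(Y'_1,Z_1)$. Let $P_\circ$ be the product of a standard Cauchy law and the law of $\bm Z$. It does not depend on $g$, and
\[
\int(dP/dP_\circ)^2\,dP_\circ\le\pi(2\pi t')^{-1/2}(1+K+t').
\]
To generate a candidate, redraw each pair $(Y'_i,Z_i)$ from $P_\circ$ with probability $\gamma\equiv n^{-1/2}$. Let $S$ be the set of redrawn indices. Run $\widehat g$ on the modified sample. Keep its output for $i\notin S$, and use $Y'_i$ for $i\in S$.

Call the candidate \emph{good} if $|S|\le n^{3/4}$ and the run has loss at most $R$ on the modified sample. By Cauchy--Schwarz, a good candidate has loss on the original sample at most
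\[
R+Kn^{-1/8}\Big(\frac1n\sum_i(\epsilon_i')^4\Big)^{1/2}.
\]

Let $f$ be the probability, as a function of the sample, that $\widehat g$ has loss at most $R$. Then $\int f^\gamma dP^n\ge\int f\,dP^n\ge c$. Lemma~\ref{lem:reverse} gives $\E\log(1/\mathcal Rf)=O(\sqrt n\log^2n)$. Since $\mathcal Rf\le1$, Markov's inequality shows that $\mathcal Rf(Y',Z)\ge e^{-n^{2/3}}$ with probability tending to one.

A Chernoff bound gives $\PP[|S|>n^{3/4}]\le e^{-n^{3/4}}$ for large $n$. So, with probability tending to one over $(Y',Z)$, a candidate is good with conditional probability at least $\frac12e^{-n^{2/3}}$. Generate $\lceil e^{n^{3/4}}\rceil$ candidates independently. With probability tending to one, at least one of them is good.

Add $Y'$ itself to the list, and let $\ell_*$ be the smallest loss in the list. Then $(\ell_*-R)_+\to0$ in probability. Also $\ell_*\le\ell(Y',g)$, which is bounded in $L^2$. Hence $\E(\ell_*-R)_+\to0$.

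\emph{Step 3: select a candidate.} Use the inner product $\ip xy_\Sigma\equiv\sum_i\Sigma_ix_iy_i$ and its norm. Let $\check g$ be the candidate nearest to $Y''$, and let $g_*$ be a candidate with loss $\ell_*$. Define
\[
\Xi\equiv\max_x\frac{|\ip{\epsilon''}{x-g_*}_\Sigma|}{\|x-g_*\|_\Sigma},
\]
where $x$ ranges over the list and $0/0\equiv0$. The list and $g_*$ are independent of $\epsilon''$. So, given the list and $Z$, the variable $\Xi$ is a maximum of absolute values of centered Gaussians with bounded variance. Thus $\E\,\Xi^2=O(n^{3/4})$.

By the choice of $\check g$,
\[
\|\check g-\vartheta\|_\Sigma^2-\|g_*-\vartheta\|_\Sigma^2\le2\ip{\epsilon''}{\check g-g_*}_\Sigma\le2\,\Xi\,\big(\|\check g-\vartheta\|_\Sigma+\|g_*-\vartheta\|_\Sigma\big).
\]
Therefore $\sqrt{\ell(\check g,g)}\le\sqrt{\ell_*}+2\,\Xi/\sqrt n$. Squaring and taking expectations proves the lemma.
\end{proof}

\end{document}
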